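\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Vlasov-Riesz system]{A short proof of scattering for the Vlasov-Riesz system in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Kwon on small data scattering for the Vlasov-Riesz system of order $\alpha$ in $\R^3$. Under their hypotheses, one contraction in $L^1$ for the rescaled density gives a global solution, unique among all strong solutions, for every $\alpha\in(1/2,3/2)\setminus\{1\}$. One differentiation in time then gives scattering for $\alpha<1$ and modified scattering for $1<\alpha<5/4$. As a complement, we construct wave operators and the small data scattering map for $\alpha<7/6$, using only one derivative of the final state.
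\end{abstract}

\maketitle

\section{Introduction}

We study small solutions of the Vlasov-Riesz system of order $\alpha$,
\begin{equation}\label{eq:VR}
\partial_t f+v\cdot\nabla_x f+\lambda E\cdot\nabla_v f=0,\qquad E=\nabla V_\alpha*\rho,\qquad \rho=\int_{\R^3}f\,dv,
\end{equation}
where $x,v\in\R^3$, $\lambda\in\{-1,1\}$, and $V_\alpha(x)=c_\alpha|x|^{2\alpha-3}$ is the Riesz kernel. The order $\alpha=1$ gives the Vlasov-Poisson system. The interaction is more singular and of short range when $\alpha<1$, and it is milder and of long range when $\alpha>1$.

For the Vlasov-Poisson system, global solutions were constructed by Bardos-Degond \cite{BD} for small data, and by Lions-Perthame \cite{LP} and Pfaffelmoser \cite{Pf} for large data. Modified scattering of small solutions is due to Choi-Kwon \cite{CK}, and the logarithmic correction was made explicit by Ionescu-Pausader-Wang-Widmayer \cite{IPWW}. Wave operators were constructed by Flynn-Ouyang-Pausader-Widmayer \cite{FOPW}, and Bigorgne \cite{Big} showed that they are homeomorphisms in suitable spaces.

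For $\alpha\ne1$, Huang-Kwon \cite{HK} proved scattering when $1/2<\alpha<1$ and modified scattering when $1<\alpha<1+\delta$, with $\delta\approx0.08$. They combine a local existence theorem, the pseudo-conformal inversion, a decomposition of the field into space and velocity scales, and two bootstrap arguments. Hong-Pankavich gave Lagrangian proofs for short range potentials in \cite{HP1} and for $1<\alpha<5/4$ in \cite{HP2}. The latter paper is the closest to ours. It runs a Bardos-Degond iteration, constructs finite and infinite time wave operators for the characteristic flow, and combines their convergence with weighted $W^{1,\infty}$ estimates for the modified distribution. Its smallness condition involves weighted mixed norms of derivatives, which are not assumed in \cite{HK}. Recently Huang-Xie \cite{HX} treated $5/4\le\alpha<3/2$ for smoother data, with further corrections to the trajectories.

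Our aim is to prove the scattering theorem of \cite{HK}, under its original hypotheses, by one short argument that works on both sides of $\alpha=1$. As in \cite{IPWW,HK}, we write $f=\mu^2$ and consider
\begin{equation}\label{eq:mu}
\partial_t\mu+v\cdot\nabla_x\mu+\lambda E\cdot\nabla_v\mu=0,\qquad E=\nabla V_\alpha*\int_{\R^3}\mu^2\,dv .
\end{equation}
We use the notion of \emph{strong solution} from \cite{HK}: on each compact time interval $I$, we have $\mu\in C(I;L^2_{x,v})$, the functions $\nabla_{x,v}\mu$ and $(\partial_t+v\cdot\nabla_x)\mu$ lie in $L^2(I\times\R^6)$, and the equation holds almost everywhere. The main result is the following.

\begin{theorem}\label{thm:A}
For each $\alpha\in(1/2,3/2)\setminus\{1\}$ there is $\varepsilon_0>0$ with the following property. If
\begin{equation}\label{eq:small}
\norm{\mu_0}{L^2}+\norm{\jp{x}^4\mu_0}{L^\infty}+\norm{\jp{v}^4\mu_0}{L^\infty}+\norm{\nabla_{x,v}\mu_0}{L^2\cap L^\infty}\le\varepsilon\le\varepsilon_0,
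\end{equation}
then \eqref{eq:mu} has a unique global strong solution with $\mu(0)=\mu_0$, and
\begin{equation}\label{eq:decay}
\norm{E(t)}{L^\infty}+\jp{t}\norm{\nabla E(t)}{L^\infty}\lesssim\varepsilon^2\jp{t}^{2\alpha-4}.
\end{equation}
If moreover $\alpha<5/4$, there exist $\mu_\infty\in L^2_{x,v}\cap L^\infty_{x,v}$ and $E_\infty\in W^{1,\infty}_v$ such that, locally uniformly in $(x,v)$,
\begin{equation}\label{eq:scat}
\mu\Big(t,x+tv+\frac{\lambda}{2-2\alpha}t^{2\alpha-2}E_\infty(v),v\Big)\to\mu_\infty(x,v)\quad\text{as }t\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{HK}, with $\delta=1/4$. The threshold $5/4$ was first reached in \cite{HP2}, under the hypotheses mentioned above. Uniqueness holds among all strong solutions: no weight, boundedness or decay is required of a competing solution.
\end{remark}

The same formulation also handles data given at $t=\infty$. The next result is not used in the proof of Theorem \ref{thm:A}.

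\begin{theorem}\label{thm:B}
Let $\alpha\in(1/2,7/6)\setminus\{1\}$. Suppose that
\[
A:=\norm{\jp{x}^5\mu_\infty}{L^2\cap L^\infty}+\norm{\jp{x}\nabla_{x,v}\mu_\infty}{L^2\cap L^\infty}<\infty,
\]
and put $E_\infty=\nabla V_\alpha*\int\mu_\infty^2\,dx$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There exist $T=T(\alpha,A)\ge1$ and a strong solution of \eqref{eq:mu} on $[T,\infty)$ satisfying \eqref{eq:scat}. It is the only such solution whose rescaled field obeys \eqref{eq:class}.
\item If $A+\norm{\jp{v}^4\mu_\infty}{L^\infty}$ is small, this solution extends uniquely to all $t\in\R$. Moreover, there exist $\mu_{-\infty}\in L^2\cap L^\infty$ and $E_{-\infty}\in W^{1,\infty}$ such that, locally uniformly,
\[
\mu\Big(t,x+tv-\frac{\lambda}{2-2\alpha}|t|^{2\alpha-2}E_{-\infty}(v),v\Big)\to\mu_{-\infty}(x,v)\quad\text{as }t\to-\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
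Up to time reversal, (ii) is the scattering map of \cite[Theorem 1.3(ii)]{HK}. There it is constructed for $\alpha<35/33$, assuming also two derivatives of the final state and three of its field. In \cite[Theorem 1.3(i)]{HK} the solutions of (i) are further continued back to $t=0$, for large data and $\alpha>1$ by an adaptation of \cite{LP}. We prove this continuation only under the assumption of (ii).
\end{remark}

We now describe the proof of Theorem \ref{thm:A}. The unknown is the rescaled density $\sigma(t,q)=t^3\rho(t,tq)$. For the rescaled field to be Lipschitz, it is enough that $\sigma$ be integrable and bounded when $\alpha>1$, and also Lipschitz when $\alpha<1$. A single integral inequality for the characteristics shows that a small Lipschitz field returns exactly these bounds, with no loss in time. A ball of densities is therefore invariant. On this ball we contract in $L^1$, by an estimate that needs regularity of only one of the two solutions being compared, so that it proves uniqueness as well. Finally, the continuity equation for $\sigma$ gives the limit of the field, and the time derivative of the left side of \eqref{eq:scat} is then integrable. No local theory, bootstrap or decomposition into scales is needed. Nor do we use limits of characteristics, second derivatives of the field, or weighted bounds on derivatives of $\mu$.

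The individual tools are known. The change of variables in Lemma \ref{lem:linear} goes back to Bardos-Degond \cite{BD}. Lemma \ref{lem:L1} is the weak-strong estimate of Lafleche-Saffirio \cite[Proposition 2.1]{LS}, which we reprove. The continuity equation for the rescaled density is used in \cite{FOPW,HK,HX}. Differentiating the corrected profile is the approach of \cite{IPWW,FOPW,HK}, and separate bounds for the two gradients of the profile appear in \cite{HK,HP2}. The weight $\theta$ in Section \ref{sec:4} is taken from \cite{FOPW,HK}. What is new is the arrangement of these tools into one fixed point argument, which makes the remaining steps of the earlier proofs unnecessary.

Section \ref{sec:2} sets up the equations for the profile and records two elementary lemmas. Theorem \ref{thm:A} is proved in Section \ref{sec:3}, and Theorem \ref{thm:B} in Section \ref{sec:4}.

Throughout, $\jp{z}=(1+|z|^2)^{1/2}$ and $X=L^2(\R^6)\cap L^\infty(\R^6)$. Constants implicit in $\lesssim$ depend only on $\alpha$. The time variable is often omitted inside norms.

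\section{Preliminaries}\label{sec:2}

\subsection{The profile}
Put $\beta=4-2\alpha\in(1,3)\setminus\{2\}$ and $K=\lambda\nabla V_\alpha$, so that $K$ is homogeneous of degree $-\beta$. For $t\ge1$, set
\[
k=\begin{cases}0&\text{if }\beta<2,\\ 1&\text{if }\beta>2,\end{cases}\qquad
m(t)=\begin{cases}t^{2-\beta}&\text{if }\beta<2,\\ 1&\text{if }\beta>2,\end{cases}\qquad
c(t)=\frac{t^{2-\beta}}{\beta-2}=\frac{t^{2\alpha-2}}{2-2\alpha}.
\]
Then $\dot c=-t^{1-\beta}$ and $|c(t)|+\int_1^ts^{1-\beta}ds\lesssim m(t)\le t$.

For a function $h(y,v)$, define $\Pi_th(q)=\int h(y,q-y/t)\,dy$. We have
\begin{equation}\label{eq:Pi}
\int\phi\,\Pi_th\,dq=\iint\phi(v+y/t)\,h(y,v)\,dy\,dv,\qquad \nabla\Pi_th=\Pi_t\nabla_vh .
\end{equation}
The \emph{profile} of $\mu$ is $g(t,y,v)=\mu(t,y+tv,v)$. The rescaled density is $\sigma(t,q)=t^3\rho(t,tq)=\Pi_t(g^2)(q)$. By homogeneity, the force $F=\lambda E$ equals $t^{-\beta}G(t,x/t)$, where $G=K*\sigma$ is the \emph{rescaled field}. Hence, for $t\ge1$, \eqref{eq:mu} is equivalent to
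\begin{equation}\label{eq:g}
\partial_tg+t^{-\beta}G(t,v+y/t)\cdot(\nabla_v-t\nabla_y)g=0
\end{equation}
coupled with $G=K*\Pi_t(g^2)$.

\subsection{Transport equations}
Suppose that $G$ is a given continuous field, bounded in $W^{1,\infty}_q$. The characteristics of the linear equation \eqref{eq:g} solve
\begin{equation}\label{eq:char}
\dot V=s^{-\beta}G(s,V+Y/s),\qquad \dot Y=-s\dot V .
\end{equation}
This vector field is Lipschitz and divergence free, so its flow is bi-Lipschitz and preserves Lebesgue measure. Transporting an $H^1$ datum along the flow gives the profile $g$ of a strong solution of the linear Vlasov equation with force $t^{-\beta}G(t,x/t)$. In particular $\Pi_t(g^2)\in C_tL^1$. If the datum is Lipschitz, then $g$ is locally Lipschitz in $(t,y,v)$.

Along \eqref{eq:char} we have $\frac{d}{ds}(V+Y/s)=-Y/s^2$. If $yg^2$ is integrable, we may therefore differentiate the first identity in \eqref{eq:Pi}, with $h=g^2$, and obtain
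\begin{equation}\label{eq:cont}
\partial_t\Pi_t(g^2)=\Div J,\qquad J=t^{-2}\,\Pi_t(yg^2).
\end{equation}

The next lemma requires no regularity of the forces.

\begin{lemma}\label{lem:L1}
Let $\mu,\tilde\mu$ be strong solutions of linear Vlasov equations with measurable forces $F(t,x)$ and $\tilde F(t,x)$. If $\mu(t_0)=\tilde\mu(t_0)$, then for $t\ge t_0$,
\[
\norm{\mu^2(t)-\tilde\mu^2(t)}{L^1}\le\int_{t_0}^t\iint|F-\tilde F|\,|\nabla_v(\mu^2)|\,dx\,dv\,ds .
\]
If also $F=\tilde F$, then $\mu=\tilde\mu$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $w=\tilde\mu^2-\mu^2$. The functions $w$, $\nabla_vw$ and $(\partial_t+v\cdot\nabla_x)w$ are integrable on $(t_0,t)\times\R^6$. Subtracting the equations for the squares and multiplying by the sign of $w$, we get
\[
(\partial_t+v\cdot\nabla_x)|w|+\tilde F\cdot\nabla_v|w|\le|F-\tilde F|\,|\nabla_v(\mu^2)|\quad\text{a.e.}
\]
For almost every time and position, the second term has integral zero in $v$. Integrating first in $v$ and then in the other variables proves the inequality. For the last assertion, apply it to the pair $(0,\mu-\tilde\mu)$.
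\end{proof}

\subsection{Estimates for the field}

\begin{lemma}\label{lem:K}
For $j=0,1$, we have
\[
\norm{K*u}{L^1+L^\infty}\lesssim\norm{u}{L^1},\quad
\norm{K*u}{L^\infty}\lesssim\norm{u}{L^1\cap L^\infty},\quad
\norm{K*u}{W^{j+1,\infty}}\lesssim\norm{u}{L^1\cap W^{j+k,\infty}} .
\]
If $k=0$, $u(t)\in L^1$, $\partial_tu=\Div J$, and $u(t)\to0$ in distributions as $t\to\infty$, then
\begin{equation}\label{eq:tail}
\norm{K*u(t)}{W^{j,\infty}}\lesssim\int_t^\infty\norm{J(s)}{L^1\cap W^{j,\infty}}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Use a smooth cutoff at the origin to write $K=K_1+K_2$, where $K_1$ has compact support and $K_2$ is bounded together with all its derivatives. Then $K_1\in L^1$ since $\beta<3$, and $K_1\in W^{1,1}$ if $\beta<2$. The first three bounds follow from Young's inequality. For \eqref{eq:tail}, write $u(t)=-\Div\int_t^\infty J\,ds$ and apply the third bound to $\int_t^\infty J\,ds$.
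\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:3}

The system is invariant under time translation, so we prescribe $\mu_0$ at time $t=1$ and shift back at the end. By \eqref{eq:small}, the initial profile $g_1(y,v)=\mu_0(y+v,v)$ satisfies
\[
|g_1|\lesssim\varepsilon\jp{y,v}^{-4},\qquad \norm{g_1}{X}+\norm{\nabla g_1}{X}\lesssim\varepsilon .
\]
All the information we need about characteristics is contained in the following linear lemma.

\begin{lemma}\label{lem:linear}
Let $G$ be continuous with $\sup_{t\ge1}\norm{G(t)}{W^{1,\infty}}\le\eta$, where $\eta=\eta(\alpha)$ is small. Let $g$ solve \eqref{eq:g} with $g(1)=g_1$. Then for all $t\ge1$ and $h\in X$,
\begin{gather}
\norm{g}{X}+\norm{\nabla_yg}{X}\lesssim\varepsilon,\qquad \norm{\nabla_vg}{X}\lesssim\varepsilon m(t),\label{eq:grad}\\
\norm{\Pi_t(gh)}{L^1\cap L^\infty}\lesssim\varepsilon\norm{h}{X},\qquad \norm{\Pi_t(yg^2)}{L^1\cap L^\infty}\lesssim\varepsilon^2m(t).\label{eq:avg}
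\end{gather}
\end{lemma}

\begin{proof}
Let $W=(W^y,W^v)$ be the value at time $1$ of the characteristic passing through $(y,v)$ at time $t$, so that $g(t)=g_1\circ W$. Integrating \eqref{eq:char} gives $|W-(y,v)|\lesssim m(t)$.

Let $(\delta Y,\delta V)$ be the difference of two characteristics, and let $(\delta y,\delta v)$ be its value at time $t$. By \eqref{eq:char}, the quantity $N(s)=|\delta Y(s)-\delta y|+s|\delta V(s)-\delta v|$ satisfies
\[
N(s)\le2\int_s^tr|\delta\dot V(r)|\,dr\le2\eta\int_s^tr^{-\beta}\big(|\delta y|+r|\delta v|+N(r)\big)\,dr,\qquad 1\le s\le t .
\]
Since $\beta>1$ and $\eta$ is small, we can take the supremum in $s$ and absorb the last term. This yields
\begin{equation}\label{eq:key}
|\delta W-(\delta y,\delta v)|\le N(1)\lesssim\eta\big(|\delta y|+m(t)|\delta v|\big).
\end{equation}
Thus $|\nabla_yW|\lesssim1$ and $|\nabla_vW|\lesssim m(t)$. As $W$ preserves measure, \eqref{eq:grad} follows.

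Now fix $q$. By \eqref{eq:key} and $m(t)\le t$, the map $y\mapsto W^y(y,q-y/t)$ differs from the identity by a map with Lipschitz constant at most $1/2$. It therefore has a $2$-Lipschitz inverse, and
\[
\Pi_t\big(\jp{W}^{-4}\big)(q)\le8\int_{\R^3}\jp{z}^{-4}dz\lesssim1 .
\]
Moreover,
\[
|g|\lesssim\varepsilon\jp{W}^{-4},\qquad |y|g^2\lesssim\varepsilon^2m(t)\jp{W}^{-7}.
\]
This gives both $L^\infty$ bounds in \eqref{eq:avg}. The first $L^1$ bound is the Cauchy-Schwarz inequality. The second holds because $W$ preserves measure and $\jp{\cdot}^{-7}\in L^1(\R^6)$.
\end{proof}

\begin{proposition}\label{prop:global}
If $\varepsilon$ is small, \eqref{eq:mu} has a unique strong solution on $[1,\infty)$ with $\mu(1)=\mu_0$. Its profile satisfies \eqref{eq:grad} and \eqref{eq:avg}, and
\begin{equation}\label{eq:sigma}
\norm{\sigma(t)}{L^1\cap W^{k,\infty}}+\norm{G(t)}{W^{1,\infty}}\lesssim\varepsilon^2,\qquad t\ge1 .
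\end{equation}
\end{proposition}

\begin{proof}
Consider
\[
\mathcal S=\Big\{\sigma\in C([1,\infty);L^1):\ \sup_{t\ge1}\norm{\sigma(t)}{L^1\cap W^{k,\infty}}\le\varepsilon\Big\},\qquad
d(\sigma,\tilde\sigma)=\sup_{t\ge1}e^{-t}\norm{\sigma(t)-\tilde\sigma(t)}{L^1}.
\]
This metric space is complete, because the defining bound passes to $L^1$ limits. Let $\sigma\in\mathcal S$ and $G=K*\sigma$. By Lemma \ref{lem:K}, $\norm{G(t)}{W^{1,\infty}}\lesssim\varepsilon$ and $G\in C_t(L^1+L^\infty)$, so $G$ is continuous. Let $g$ be given by Lemma \ref{lem:linear}, let $\mu$ be the function with profile $g$, and put $\mathcal N\sigma=\Pi_t(g^2)$.

Apply \eqref{eq:avg} with $h=g$. If $k=1$, apply it also with $h=\nabla_vg$, recalling that $m=1$ in this case. We obtain
\begin{equation}\label{eq:into}
\norm{\mathcal N\sigma(t)}{L^1\cap W^{k,\infty}}\lesssim\varepsilon^2 .
\end{equation}
So $\mathcal N$ maps $\mathcal S$ into itself.

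Next let $\tilde\sigma$ be any element of $C_tL^1$. Let $\tilde\mu$ be any strong solution of the linear Vlasov equation with force $t^{-\beta}(K*\tilde\sigma)(t,x/t)$ and $\tilde\mu(1)=\mu_0$. The profile of $\nabla_v\mu$ at time $s$ is $(\nabla_v-s\nabla_y)g$, which has norm $\lesssim\varepsilon s$ in $X$. By Lemma \ref{lem:L1}, \eqref{eq:Pi}, \eqref{eq:avg} and the first bound of Lemma \ref{lem:K},
\begin{equation}\label{eq:contr}
\begin{aligned}
\norm{\mu^2(t)-\tilde\mu^2(t)}{L^1}&\le2\int_1^ts^{-\beta}\int|K*(\sigma-\tilde\sigma)|\;\Pi_s\big(|g|\,|(\nabla_v-s\nabla_y)g|\big)\,dq\,ds\\
&\lesssim\varepsilon^2\int_1^t\norm{\sigma(s)-\tilde\sigma(s)}{L^1}\,ds .
\end{aligned}
\end{equation}
The left side dominates the $L^1$ distance between the rescaled densities of $\mu$ and $\tilde\mu$.

For $\tilde\sigma\in\mathcal S$, this gives $d(\mathcal N\sigma,\mathcal N\tilde\sigma)\lesssim\varepsilon^2d(\sigma,\tilde\sigma)$. Hence $\mathcal N$ has a fixed point $\sigma$, and the corresponding $\mu$ is a strong solution of \eqref{eq:mu}. The bound \eqref{eq:sigma} follows from \eqref{eq:into} and Lemma \ref{lem:K}.

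Finally, let $\tilde\mu$ be another strong solution of \eqref{eq:mu} with the same datum, and let $\tilde\sigma$ be its rescaled density. Then \eqref{eq:contr} and Gronwall's inequality give $\tilde\sigma=\sigma$. The two forces coincide, so $\tilde\mu=\mu$ by Lemma \ref{lem:L1}.
\end{proof}

\begin{corollary}\label{cor:limit}
The rescaled field $G(t)$ converges pointwise to some $G_\infty$ with $\norm{G_\infty}{W^{1,\infty}}\lesssim\varepsilon^2$. If $k=0$, then $\norm{G(t)-G_\infty}{L^\infty}\lesssim\varepsilon^2t^{1-\beta}$.
\end{corollary}

\begin{proof}
By \eqref{eq:avg}, the current in \eqref{eq:cont} satisfies $\norm{J}{L^1\cap L^\infty}\lesssim\varepsilon^2t^{-2}m(t)$, which is integrable in time. So $\sigma(t)$ converges in distributions to some $\sigma_\infty$, which inherits the bound \eqref{eq:sigma}. Put $G_\infty=K*\sigma_\infty$. Since $K$ is a limit of test functions in $L^1+L^\infty$, we have $G(t)\to G_\infty$ pointwise. If $k=0$, then $t^{-2}m(t)=t^{-\beta}$, and the rate follows from \eqref{eq:tail} with $u=\sigma-\sigma_\infty$.
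\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\mu$ be the solution from Proposition \ref{prop:global}. Then $\mu(t+1)$ is the unique global solution with datum $\mu_0$ at time $0$, and \eqref{eq:decay} follows from \eqref{eq:sigma}.

Assume now that $\alpha<5/4$, that is, $\beta>3/2$. Define
\[
\nu(t,y,v)=g\big(t,y+c(t)G_\infty(v),v\big),\qquad Q=v+\frac{y+c(t)G_\infty(v)}{t}.
\]
The change of variables is locally bi-Lipschitz, so the chain rule applies almost everywhere. By \eqref{eq:g} and $\dot c=-t^{1-\beta}$,
\begin{equation}\label{eq:dtnu}
\partial_t\nu=t^{1-\beta}\big(G(t,Q)-G_\infty(v)\big)\cdot\nabla_yg-t^{-\beta}G(t,Q)\cdot\nabla_vg,
\end{equation}
where the gradients of $g$ are evaluated at $(t,y+c(t)G_\infty(v),v)$.

If $\beta>2$, then \eqref{eq:grad} and \eqref{eq:sigma} give $|\partial_t\nu|\lesssim\varepsilon^3t^{1-\beta}$. If $\beta<2$, then $|Q-v|\lesssim\jp{y}t^{1-\beta}$, so Corollary \ref{cor:limit} gives $|G(t,Q)-G_\infty(v)|\lesssim\varepsilon^2\jp{y}t^{1-\beta}$. With \eqref{eq:grad}, this yields $|\partial_t\nu|\lesssim\varepsilon^3\jp{y}t^{2-2\beta}$. In both cases the bound is integrable in time. Since $\nu$ is continuous, it converges locally uniformly to a continuous function $\nu_\infty$. Since $\norm{\nu(t)}{X}=\norm{\mu_0}{X}$, Fatou's lemma gives $\nu_\infty\in X$.

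It remains to undo the time shift. As $c(t)-c(t+1)\to0$, we have
\[
\mu\big(t+1,x+tv+c(t)G_\infty(v),v\big)=\nu\big(t+1,\,x-v+(c(t)-c(t+1))G_\infty(v),\,v\big)\to\nu_\infty(x-v,v)
\]
locally uniformly. This is \eqref{eq:scat} with $E_\infty=\lambda G_\infty$ and $\mu_\infty(x,v)=\nu_\infty(x-v,v)$.
\end{proof}

\begin{remark}
The condition $\alpha<5/4$ was used only to integrate $t^{2-2\beta}$. The function $E_\infty$ that we obtain is the limit of $t^{4-2\alpha}E(t,tv)$.
\end{remark}

\section{Existence of wave operators}\label{sec:4}

In this section $\beta>5/3$, and we prove Theorem \ref{thm:B} by a contraction for the field $G$. Let $\sigma_\infty(v)=\int\mu_\infty^2(y,v)\,dy$, so that $\norm{\sigma_\infty}{L^1\cap W^{1,\infty}}\lesssim A^2$. Set
\[
(H,\kappa)=\begin{cases}(K*\sigma_\infty,\ 2\beta-3)&\text{if }k=0,\\ (0,0)&\text{if }k=1,\end{cases}\qquad p=\beta-1+\kappa,\qquad a=1+A^2 .
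\]
Then $\norm{H}{W^{2,\infty}}\lesssim A^2$ by Lemma \ref{lem:K}. Also $0\le\kappa\le\beta-1$ and $1<p\le\min\{\beta,2\beta-2\}$. Let $\mathcal S_\infty$ be the set of continuous fields such that
\begin{equation}\label{eq:class}
\norm{G(t)-H}{W^{1,\infty}}\le C_0a^2A^2\,t^{-\kappa},\qquad t\ge T,
\end{equation}
where $C_0=C_0(\alpha)$ is chosen below. This set is complete for the distance $d(G,\tilde G)=\sup_{t\ge T}t^\kappa\norm{G(t)-\tilde G(t)}{L^\infty}$.

We write $\Lambda$ for any constant $Ca^nA^2$, with $C$ and $n$ depending only on $\alpha$ and $C_0$. Constants implicit in $\lesssim$ do not depend on $C_0$. We fix $T\ge1$ so that $\Lambda T^{1-p}$ is small for each of the finitely many $\Lambda$ that occur. If $A$ is small, we take $T=1$.

\subsection{The linear problem}

\begin{lemma}\label{lem:final}
Let $G\in\mathcal S_\infty$. There is exactly one function $g$, constant along the characteristics \eqref{eq:char}, such that $\nu(t,y,v):=g(t,y+c(t)H(v),v)$ converges locally uniformly to $\mu_\infty$. The convergence also holds in $X$, and for $t\ge T$ and $h\in X$,
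\begin{gather}
\norm{g}{X}+\norm{\nabla_yg}{X}\lesssim A,\qquad \norm{\nabla_vg}{X}\lesssim aA\,m(t),\label{eq:grad2}\\
\norm{\Pi_t(gh)}{L^1\cap L^\infty}\lesssim A\norm{h}{X},\qquad \norm{\Pi_t(ygh)}{L^1\cap L^\infty}\lesssim aA\,m(t)\norm{h}{X}.\label{eq:avg2}
\end{gather}
\end{lemma}

\begin{proof}
Put $Q=v+(y+cH(v))/t$. As in \eqref{eq:dtnu}, equation \eqref{eq:g} becomes $\partial_t\nu+B^y\cdot\nabla_y\nu+B^v\cdot\nabla_v\nu=0$, where
\[
B^v=t^{-\beta}G(t,Q),\qquad B^y=-t^{1-\beta}\big(G(t,Q)-H(v)\big)-c\,DH(v)B^v .
\]
The flow of $B$ preserves measure, since it is conjugate to the flow of \eqref{eq:char} by shears.

Let $\theta=\min\{\jp{y},t\}$. If $k=0$, then $\min\{1,|Q-v|\}\lesssim a\theta t^{1-\beta}\le a\theta t^{-\kappa}$. Hence \eqref{eq:class} and the $W^{2,\infty}$ bound on $H$ give
\[
|G(t,Q)-H(v)|+|DG(t,Q)-DH(v)|\le\Lambda\theta t^{-\kappa}.
\]
If $k=1$, this is immediate from \eqref{eq:class}. We have $D_yQ=I/t$ and $D_vQ=I+cDH/t$, and every term of $B$ or $DB$ with a factor $c$ is at most $\Lambda t^{2-2\beta}$. Therefore
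\begin{equation}\label{eq:B}
\theta^{-1}\big(|B^y|+|D_vB^y|\big)+|D_yB^y|+|B^v|+|D_vB^v|+\theta|D_yB^v|\le\Lambda t^{-p}.
\end{equation}

In the time variable $t^{1-p}$, the characteristics of $B$ thus solve an equation on a bounded interval, with linear growth and locally bounded Lipschitz constant. So the flow extends to $t=\infty$. The map $\Phi_t$, which sends the point $(y,v)$ at time $t$ to its limit $(y_\infty,v_\infty)$, is a locally bi-Lipschitz bijection preserving measure. By \eqref{eq:B},
\begin{equation}\label{eq:move}
|y_\infty-y|\le\Lambda t^{1-p}\jp{y},\qquad |v_\infty-v|\le\Lambda t^{1-p},
\end{equation}
and $\jp{y}$ is comparable to $\jp{y_\infty}$ along the whole characteristic. The only possible solution is $\nu(t)=\mu_\infty\circ\Phi_t$. It converges uniformly to $\mu_\infty$ by \eqref{eq:move}, because $\jp{y}\nabla\mu_\infty$ is bounded. It converges in $L^2$ because $\norm{\nu(t)}{L^2}=\norm{\mu_\infty}{L^2}$.

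Let $(\delta y,\delta v)$ be the difference between a given characteristic and a nearby one. Put
\[
N(s)=\frac{|\delta y(s)|}{\min\{\jp{y_\infty},s\}}+|\delta v(s)| .
\]
The denominator is nondecreasing and comparable to $\theta$, so \eqref{eq:B} gives $\dot N\le\Lambda s^{-p}N$. Hence $N(\infty)\le2N(t)$, which implies $|D\Phi_t|\lesssim\jp{y_\infty}$. We conclude that
\begin{equation}\label{eq:nu}
\norm{\jp{y}^5\nu(t)}{X}+\norm{\nabla\nu(t)}{X}\lesssim A .
\end{equation}

Since $g(t,y,v)=\nu(t,z,v)$ with $z=y-cH(v)$, this proves \eqref{eq:grad2}. For fixed $q$, the map $y\mapsto y-cH(q-y/t)$ differs from the identity by a map with Lipschitz constant at most $\Lambda T^{1-\beta}\le1/2$. As in Lemma \ref{lem:linear}, it follows that $\Pi_t(\jp{z}^{-4})\lesssim1$. Together with \eqref{eq:nu}, the bound $|y|\lesssim a\,m(t)\jp{z}$ and the Cauchy-Schwarz inequality, this gives \eqref{eq:avg2}.
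\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of \textnormal{(i)}]
For $G\in\mathcal S_\infty$, let $g$ be given by Lemma \ref{lem:final}. Put $\sigma=\Pi_t(g^2)$ and $\mathcal MG=K*\sigma$. For each test function $\phi$, we have $\int\phi\sigma=\iint\phi(Q)\nu^2\to\int\phi\sigma_\infty$. So $\sigma(t)\to\sigma_\infty$ in distributions.

If $k=1$, then \eqref{eq:grad2} and \eqref{eq:avg2} give $\norm{\sigma}{L^1\cap W^{1,\infty}}\lesssim aA^2$. If $k=0$, they give
\[
\norm{J}{L^1\cap W^{1,\infty}}\lesssim a^2A^2t^{-2}m(t)^2=a^2A^2t^{-1-\kappa}.
\]
In both cases Lemma \ref{lem:K} yields $\norm{\mathcal MG(t)-H}{W^{1,\infty}}\lesssim a^2A^2t^{-\kappa}$, and $\mathcal MG$ is continuous as in Proposition \ref{prop:global}. We choose $C_0$ to be the implicit constant here, so that $\mathcal M$ maps $\mathcal S_\infty$ into itself.

Let $G,\tilde G\in\mathcal S_\infty$ be at distance $d$, and put $w=g-\tilde g$. Then $w$ solves \eqref{eq:g} with field $\tilde G$ and source $t^{-\beta}(\tilde G-G)\cdot(\nabla_v-t\nabla_y)g$. Moreover $\norm{w}{X}=\norm{\nu-\tilde\nu}{X}\to0$. Integrating along characteristics from infinity, we get
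\[
\norm{w(t)}{X}\lesssim aA\,d\int_t^\infty s^{1-\beta-\kappa}ds\lesssim aA\,d\,T^{1-p}.
\]
Since $g^2-\tilde g^2=(g+\tilde g)w$, \eqref{eq:avg2} gives
\[
\norm{\sigma-\tilde\sigma}{L^1\cap L^\infty}\le\Lambda T^{1-p}d,\qquad \norm{J-\tilde J}{L^1\cap L^\infty}\le\Lambda T^{1-p}d\;t^{-2}m(t).
\]
If $k=1$, we use the first bound and Lemma \ref{lem:K}. If $k=0$, we use the second bound, \eqref{eq:tail} and $\kappa\le\beta-1$. In both cases $d(\mathcal MG,\mathcal M\tilde G)\le\Lambda T^{1-p}d\le d/2$.

The fixed point of $\mathcal M$ gives a strong solution of \eqref{eq:mu} on $[T,\infty)$. The convergence $\nu\to\mu_\infty$ is \eqref{eq:scat} when $k=0$. It is equivalent to \eqref{eq:scat} when $k=1$, since then $c(t)\to0$.

Conversely, consider a strong solution satisfying \eqref{eq:class} and \eqref{eq:scat}. It lies in $H^1$ at almost every time, so by Lemma \ref{lem:L1} it is transported by the flow of its own field. By Lemma \ref{lem:final}, this field is the fixed point of $\mathcal M$, and the solution is the one just constructed.
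\end{proof}

\begin{proof}[Proof of \textnormal{(ii)}]
Let $\varepsilon=A+\norm{\jp{v}^4\mu_\infty}{L^\infty}$ be small, so that $T=1$. By \eqref{eq:move} and \eqref{eq:nu}, we have $|\nu(1)|\lesssim\varepsilon\jp{y,v}^{-4}$ and $\norm{\nabla\nu(1)}{X}\lesssim\varepsilon$. Hence $\mu(1,x,v)=\nu(1,x-v-c(1)H(v),v)$ satisfies \eqref{eq:small} with $C\varepsilon$ in place of $\varepsilon$.

The system is invariant under $\mu\mapsto\mu(1-t,x,-v)$. Theorem \ref{thm:A}, applied to the datum $\mu(1,x,-v)$, therefore extends the solution uniquely to $t\le1$. After a time shift as at the end of Section \ref{sec:3}, it also gives the stated limit as $t\to-\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} C. Bardos and P. Degond, \emph{Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 101--118.

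\bibitem{Big} L. Bigorgne, \emph{Homeomorphic modified wave operators for the Vlasov-Poisson system}, arXiv:2606.06488.

\bibitem{CK} S.-H. Choi and S. Kwon, \emph{Modified scattering for the Vlasov-Poisson system}, Nonlinearity \textbf{29} (2016), 2755--2774.

\bibitem{FOPW} P. Flynn, Z. Ouyang, B. Pausader, and K. Widmayer, \emph{Scattering map for the Vlasov-Poisson system}, Peking Math. J. \textbf{6} (2023), 365--392.

\bibitem{HP1} Y. Hong and S. Pankavich, \emph{The non-relativistic limit of scattering states for the Vlasov equation with short-range interaction potentials}, arXiv:2509.08072.

\bibitem{HP2} Y. Hong and S. Pankavich, \emph{Modified scattering for the Vlasov-Riesz system with long-range interactions}, arXiv:2604.04256.

\bibitem{HK} W. Huang and H. Kwon, \emph{Scattering of the Vlasov-Riesz system in the three dimensions}, arXiv preprint, July 2024.

\bibitem{HX} W. Huang and M. Xie, \emph{A common structure for modified scattering: Vlasov-Riesz, Hartree, and their coupling}, arXiv:2610.02643.

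\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang, and K. Widmayer, \emph{On the asymptotic behavior of solutions to the Vlasov-Poisson system}, Int. Math. Res. Not. IMRN (2022), no. 12, 8865--8889.

\bibitem{LS} L. Lafleche and C. Saffirio, \emph{Uniqueness criteria for the Vlasov-Poisson system and applications to semiclassical analysis}, arXiv:2303.10634.

\bibitem{LP} P.-L. Lions and B. Perthame, \emph{Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system}, Invent. Math. \textbf{105} (1991), 415--430.

\bibitem{Pf} K. Pfaffelmoser, \emph{Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data}, J. Differential Equations \textbf{95} (1992), 281--303.

\end{thebibliography}

\end{document}
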